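\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage[all]{xy}
\usepackage{enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\mA}{\mathbb{A}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Genus one fibrations of index up to twelve]{Calabi--Yau threefolds of Picard number two with genus one fibrations of index up to twelve}
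\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every integer $N$ with $6\le N\le 12$, we construct a smooth simply connected Calabi--Yau threefold of Picard number two with a genus one fibration over $\mP^2$ whose multisections have minimal degree $N$. The fibration is flat, and all but finitely many of its fibers are reduced and irreducible. The examples of this kind previously known to us have $N\le 5$. We extract a singular curve from $\mP^3$ or from a cubic in $\mP(1^4,2)$, and show that the second contraction of the resulting threefold is a genus one fibration over $\mP(1,1,2)$. The Calabi--Yau threefold is a deformation of a double cover of this threefold. We also show that its generic fiber has order exactly $N$ in the Weil--Ch\^atelet group.
\end{abstract}

\maketitle

\noindent 2020 \textit{Mathematics subject classification}: 14J32, 14J45, 14E30, 14J28

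\tableofcontents

\section{\textbf{Introduction}}

\subsection{Background}

A \textit{Calabi--Yau $3$-fold} is a smooth complex projective $3$-fold $Y$ with $K_Y\sim0$ and $H^1(\sO_Y)=0$. A \textit{genus one fibration} on $Y$ is a morphism onto a normal surface whose general fiber is a curve of genus one. Its \textit{index} is the greatest common divisor of the degrees of all divisors of $Y$ on a general fiber. By Riemann--Roch on the generic fiber, this is also the minimal degree of a multisection, and a fibration of index $N$ is often said to have only $N$-sections.

The Ogg--Shafarevich theory of such fibrations was developed in \cite{DG}. By the finiteness theorem of \cite{G}, their index is bounded when the base is rational, and the problem is to find the values which occur. The same problem arises in F-theory, where a fibration of index $N$ is associated with the discrete gauge group $\mZ/N\mZ$ (see \cite{BM,MT,JKS}).

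The basic case is that of Picard number two, the smallest possible, with base $\mP^2$. Here there are no fibral divisors, and there is only one multisection up to multiples and pull-backs. Examples with $N\le4$ are found among complete intersections in toric varieties. For $N=5$, the fibers are Pfaffian curves or linear sections of $\mathrm{G}(2,5)$. An example appears in \cite{C}, and $23$ families are described in \cite{KSS}. The tables of \cite{PS} contain $72$ fibrations over $\mP^2$ of Picard number two, all with $N\le5$. All these constructions put the equations of a genus one normal curve of degree $N$ in a family, and such equations are no longer of a simple form when $N$ is large. Fibrations without sections also arise as free quotients \cite{AGO}, but these are not simply connected and have multiple fibers. We know of no earlier example over $\mP^2$ of Picard number two with $N\ge6$.

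In this paper, we show that every $N$ with $6\le N\le12$ occurs in this basic case. We do not use equations of the fibers. Since $\mP^2$ has no ruling, the fibration is not built from a pencil of elliptic $K3$ surfaces either. However, the quotient $\mP(1,1,2)$ of $\mP^2$ by an involution does have a ruling. We construct a $3$-fold over $\mP(1,1,2)$ from a single elliptic $K3$ surface of index $N$, and then pull it back to $\mP^2$.

Several ingredients come from the explicit birational geometry of $\mQ$-Fano $3$-folds. Controlling the blow-up of a curve through an anticanonical $K3$ surface containing it is a standard way to construct Sarkisov links (see \cite{BL}). The extraction of a curve with a triple point, which produces a $\frac12(1,1,1)$-singularity, was used in \cite{PR} and \cite{D}. The extraction of a smooth curve through an ordinary double point produces the same singularity; it is the case $r=2$ of the simple $(2,1)$-contractions of \cite{T}. Calabi--Yau double covers of $\mQ$-Fano $3$-folds with $\frac12(1,1,1)$-singularities were studied in \cite{L}, where they give examples of Picard number one.

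\subsection{Main results}

Fix an integer $N$ with $6\le N\le12$, and write $N=2n+\ve$ with $\ve\in\{0,1\}$. We start from a $\mQ$-Fano $3$-fold $V$ of one of the following two types:
\begin{align}
\textbf{Type Even}\ (\ve=0):\quad & V=\mP^3,\label{eq:Even}\\
\textbf{Type Odd}\ (\ve=1):\quad & V=\{ux_0=F(x_1,x_2,x_3)\}\subset\mP(1^4,2).\label{eq:Odd}
\end{align}
In \eqref{eq:Odd}, $u$ is the coordinate of weight $2$, and $F$ defines an irreducible singular plane cubic. This $V$ has two singular points, a $\frac12(1,1,1)$-singularity and a double point. In both types, we denote by $H$ the class of $\sO_V(1)$.

The first result describes the two contractions of a blow-up of $V$.

\begin{thm}[\textbf{Genus one fibrations from $\mQ$-Fano $3$-folds}]\label{thm:W}
For a suitable $V$ as above, there exist an irreducible curve $C\subset V$ and a diagram
\begin{equation}\label{eq:link}
\xymatrix{& W\ar[dl]_{\sigma}\ar[dr]^{\varphi}\\ V && \mP(1,1,2)}
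\end{equation}
with the following properties.
\begin{itemize}
\item $W$ is a projective $\mQ$-factorial terminal $3$-fold with $\Cl W=\mZ H\oplus\mZ K_W$. Its non-Gorenstein points are four $\frac12(1,1,1)$-singularities.
\item $\sigma$ is birational, and its exceptional locus is a prime divisor mapped onto $C$.
\item $\varphi$ is defined by two sections of $-K_W$ and one section of $-2K_W$. All its fibers are $1$-dimensional, and a general fiber is a smooth curve of genus one and of $H$-degree $N$.
\end{itemize}
The curve $C$ is as follows.

\vspace{3pt}
\noindent\textbf{\textup{Type Even:}} $C$ has degree $16-n$ and geometric genus $24-2N$. Its singularities are four triple points.

\vspace{3pt}
\noindent\textbf{\textup{Type Odd:}} $C$ has degree $13-n$ and geometric genus $15-3n$. It passes through the double point of $V$, and its singularities are two triple points at smooth points of $V$.
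\end{thm}

The diagram \eqref{eq:link} has the shape of a Sarkisov link, except that $\varphi$ is $K$-trivial. By taking a double cover of $W$, we obtain our main theorem. To state it, we use the following terminology.

\begin{defn}[\textbf{generic fibration}]
A genus one fibration $Y\to\mP^2$ is called \textit{generic} if all its fibers are $1$-dimensional and all but finitely many of them are reduced and irreducible.
\end{defn}

\begin{thm}[\textbf{Calabi--Yau $3$-folds of index $N$}]\label{thm:CY}
For every $N$ with $6\le N\le12$, there exists a simply connected Calabi--Yau $3$-fold $Y$ with a generic genus one fibration $\pi\colon Y\to\mP^2$ which has the following properties.
\begin{itemize}
\item $\Pic Y=\mZ h\oplus\mZ H$, where $h=\pi^*\sO(1)$, and
\[
h^3=0,\qquad h^2H=N,\qquad hH^2=8+\ve,\qquad H^3=2+\ve.
\]
In particular, $\pi$ has index $N$.
\item The generic fiber of $\pi$ has order exactly $N$ in the Weil--Ch\^atelet group of its Jacobian. It lies in the Tate--Shafarevich group of the complement of a finite subset of $\,\mP^2$.
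\end{itemize}
\end{thm}

\begin{rem}
Together with the examples recalled above, this shows that every index $N\le12$ occurs in Picard number two. We do not claim that $12$ is the maximum. For $N=6,8,10$, we can take $h^{2,1}(Y)=40,32,24$, respectively (Remark \ref{rem:Hodge}).
\end{rem}

The only computation needed for Theorem \ref{thm:W} concerns the roots of a lattice of rank six, and it is written out in Subsection \ref{subsec:roots}. For Theorem \ref{thm:CY}, the main point is that the double cover acquires no new divisor class. This does not follow from the usual Lefschetz theorem, since the branch divisor is not big.

\vspace{5pt}
\noindent\textbf{Notation.} We put $q:=4-\ve$ and $s:=8+\ve$, so that $-K_V=qH$. Pull-backs of $H$ are again denoted by $H$. A \textit{root} is a class of square $-2$ on a $K3$ surface. For $m\in\mZ^4$, we write $|m|$ for the Euclidean norm. The discrepancy of a divisor $G$ with respect to a pair $(V,S)$ is $a(G,V,S)$, and we follow \cite{KM} for singularities of pairs.

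\section{\textbf{Elliptic $K3$ surfaces of index $N$}}\label{sec:K3}

We use the following standard facts on $K3$ surfaces. The first is \cite[Cor.~2.9]{M}, and the other two are from \cite{SD}.
\begin{enumerate}[(K1)]
\item Every even lattice of signature $(1,\rho-1)$ with $\rho\le10$ is the Picard lattice of a projective $K3$ surface.
\item If $D$ is nef and big and $|D|$ has a base point, then $D\sim gD'+r$, where $g=D^2/2+1$, $D'$ is a curve of genus one, and $r$ is a $(-2)$-curve with $D'\cdot r=1$.
\item Suppose that $D$ is nef, $D^2=4$, and $D\cdot D'\ge3$ for every curve $D'$ of genus one. Then $|D|$ defines a birational morphism onto a normal quartic surface, which contracts exactly the $(-2)$-curves orthogonal to $D$.
\end{enumerate}

\subsection{The lattice}\label{subsec:lattice}

Let $\Lambda$ be the even lattice with basis $L,c,e_1,\dots,e_4$ and
\begin{gather*}
L^2=4,\qquad L\cdot c=n,\qquad L\cdot e_1=\ve,\qquad L\cdot e_i=0\ \ (i\ge2),\\
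c^2=e_i^2=-2,\qquad c\cdot e_i=1,\qquad e_i\cdot e_j=0\ \ (i\ne j).
\end{gather*}
We set
\[
f:=2c+e_1+e_2+e_3+e_4,\qquad \eta:=L+\tfrac{\ve}{2}e_1.
\]
Both classes are orthogonal to all $e_i$, and $f^2=0$, $\eta\cdot f=N$, $\eta^2=s/2$. Hence $\Lambda$ has signature $(1,5)$.

For $x\in\Lambda$, let $a=a(x)$ and $b=b(x)$ be the coefficients of $L$ and $c$, and put $m_i=x\cdot e_i$. Then
\[
x=a\eta+\tfrac b2f-\tfrac12\textstyle\sum m_ie_i,
\]
and we write $x=(a,b;m)$. The triples which occur are those with
\begin{equation}\label{eq:parity}
m_1\equiv b+\ve a,\qquad m_2\equiv m_3\equiv m_4\equiv b\pmod 2.
\end{equation}
The intersection form is
\begin{equation}\label{eq:form}
2\,x\cdot x'=saa'+N(ab'+a'b)-m\cdot m'.
\end{equation}
In particular $x\cdot f=Na$. Since $L=(1,0;\ve,0,0,0)$, we also obtain
\begin{equation}\label{eq:degree}
4a\,(x\cdot L)=8a^2+2x^2+|\overline m|^2,\qquad\text{where }\ \overline m:=(m_1-\ve a,m_2,m_3,m_4).
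\end{equation}

\begin{lem}\label{lem:K3}
There exists a projective $K3$ surface $T$ with $\Pic T=\Lambda$ such that the following hold:
\begin{enumerate}[$(1)$]
\item The classes $c,e_1,\dots,e_4$ are $(-2)$-curves. The system $|f|$ defines a genus one fibration $T\to\mP^1$, and every fiber other than $2c+\sum e_i$ is reduced and irreducible.
\item The system $|L|$ maps $T$ birationally onto a normal quartic surface, and contracts exactly those $e_i$ with $L\cdot e_i=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M\subset\Lambda$ be the monoid generated by $c,e_1,\dots,e_4$. A root with $a=0$ has $|m|^2=4$. By \eqref{eq:parity}, it is of the form $\pm e_i+jf$ or $c+\sum_{i\in I}e_i+jf$, and hence it lies in $M\cup-M$.

Put $\kappa:=2L+c$. Then $\kappa^2>0$, and $\kappa$ is positive on $c$ and on each $e_i$. Let $r=(a,b;m)$ be a root with $a\ge1$. We have $2\,c\cdot r=Na-\sum m_i\ge-2|\overline m|$, and so \eqref{eq:degree} gives
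\[
\kappa\cdot r\ \ge\ 2a+\frac{|\overline m|^2}{2a}-|\overline m|\ >\ 0.
\]
Thus $\kappa$ is orthogonal to no root. Take $T$ by (K1). Changing the identification $\Pic T=\Lambda$ by a sign and by reflections in roots, we may assume that $\kappa$ is ample. The effective roots are then the roots in $M$ and the roots with $a\ge1$.

(1) The class $f$ is primitive, isotropic, positive on $\kappa$, and nonnegative on the effective roots. Hence it is nef and defines a genus one fibration, which has no multiple fibers since $T$ is a $K3$ surface. The class of every irreducible curve in a fiber is $f$ or an effective root with $a=0$, so it lies in $M$. The classes $c,e_i$ are effective, orthogonal to $f$, and indecomposable in $M$. Therefore they are irreducible. Any $(-2)$-curve in a fiber is linearly equivalent to a sum of these curves, and so it is one of them.

(2) By \eqref{eq:degree}, $L$ is positive on every root with $a\ge1$. Hence $L$ is nef, and the curves orthogonal to it are as stated. Let $x=(a,b;m)$ be the class of a curve of genus one. If $a=0$, then $x=f$ and $L\cdot x=N$. If $a\ge1$ and $L\cdot x\le2$, then \eqref{eq:degree} forces $a=1$ and $\overline m=0$. In this case $0=x^2=4+Nb$, which is impossible for $N\ge6$. Now we apply (K3).
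\end{proof}

Let $\nu\colon T\to S$ be the contraction of $e_1,\dots,e_4$ to $A_1$-singularities $p_1,\dots,p_4$, and put $\overline c:=\nu(c)$.

\subsection{Embedding $S$ into $V$}

\begin{prop}\label{prop:V}
The surface $S$ is a member of $|-K_V|$ for some $V$ as in \eqref{eq:Even} or \eqref{eq:Odd}, with $H|_S\sim\nu_*L$ and $\nu^*(H|_S)=\eta$. The variety $V$ is rational and terminal, and $\Cl V=\mZ H$.

In \textup{Type Odd}, the singular points of $V$ are $p_1$ and $p_2$. The point $p_1$ is a $\frac12(1,1,1)$-singularity, and $p_2$ is analytically isomorphic to $\{xy+z^2+w^k=0\}$ with $k\in\{2,3\}$.
\end{prop}

\begin{proof}
In Type Even, this is Lemma \ref{lem:K3} (2). We consider Type Odd, where $n\ge3$. The quartic model $S'$ of $T$ has three nodes, and $e_1$ is mapped to a line $\ell$ in its smooth locus. Let $o$ be the image of $e_2$.

The plane spanned by $\ell$ and $o$ gives a member of $|L|$ containing $e_1+e_2$. Since $a(L)=1$, this member has exactly one component $\Gamma'$ which is not contained in a fiber of $|f|$, and $\Gamma'$ has multiplicity one. The curves $e_1$ and $\Gamma'$ have positive $L$-degree and $L^2=4$, so the member contains neither $c$ nor a whole fiber. Hence $\Gamma'=L-\sum k_ie_i$ with $k_1,k_2\ge1$. The inequality
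\[
-2\le(\Gamma')^2=4-2k_1-2\textstyle\sum k_i^2
\]
gives $k_1=1$. Therefore the plane section is the union of $\ell$ and an irreducible cubic $\Gamma$. The cubic is singular at $o$, since $o\notin\ell$.

Choose coordinates such that $\ell=\{x_0=x_1=0\}$ and $\Gamma=\{x_0=F(x_1,x_2,x_3)=0\}$. Then $S'=\{x_1F+x_0G=0\}$ for a cubic form $G$. Since $S'$ is singular at $o$, we have $G(o)=0$. Since $S'$ is smooth along $\ell$, the forms $F$ and $G$ have no common zero on $\ell$. Define $V$ by \eqref{eq:Odd}, and consider
\[
S'':=V\cap\{ux_1+G=0\}\in|3H|=|-K_V|.
\]
The projection from the $u$-point maps the complement of this point in $S''$ isomorphically onto $S'\setminus\ell$, with inverse given by $u=F/x_0=-G/x_1$. At the $u$-point, the two equations eliminate $x_0$ and $x_1$. Thus $V$ has a $\frac12(1,1,1)$-singularity there, and $S''$ has an $A_1$-singularity. The minimal resolution of $S''$ is a $K3$ surface birational to $T$, hence it is $T$. We conclude that $S''=S$, that $p_1$ is the $u$-point, and that $H|_S\sim\nu_*L$. The last relation gives $\nu^*(H|_S)=\eta$.

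The remaining singular locus of $V$ is $\{u=x_0=0,\ dF=0\}$. This is a single point, and it is $p_2$ because $G(o)=0$. Its type is as stated since $\Gamma$ has a node or a cusp. Finally, $\{x_0=0\}$ is a prime divisor of $V$ whose complement is $\mA^3$. Hence $V$ is rational and $\Cl V=\mZ H$.
\end{proof}

\subsection{The curve $C$}\label{subsec:C}

We set
\[
\gamma:=(q,-1;\mu),\qquad
\mu:=\begin{cases}(3,3,3,3)&\text{in Type Even},\\(0,1,3,3)&\text{in Type Odd}.\end{cases}
\]
This class lies in $\Lambda$ by \eqref{eq:parity}. By \eqref{eq:form}, $\gamma^2=46-4N$ in Type Even and $\gamma^2=31-3N$ in Type Odd. Thus $g:=\gamma^2/2+1$ takes the following values:
\begin{equation}\label{eq:genus}
\begin{array}{|c|ccccccc|}
\hline
N&6&7&8&9&10&11&12\\
\hline
g&12&6&8&3&4&0&0\\
\hline
\end{array}
\end{equation}

\begin{prop}\label{prop:C}
The linear system $|\gamma|$ contains a smooth irreducible curve $\widetilde C$. It is base point free if $N\le10$.
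\end{prop}

\begin{proof}
Since $\gamma^2\ge-2$ and $\gamma\cdot f>0$, the class $\gamma$ is effective. Let $r=(a,b;m)$ be an irreducible curve with $\gamma\cdot r<0$. Then $r$ is a $(-2)$-curve and $\gamma-r$ is effective, so $a\le q$. We have $\gamma\cdot e_i=\mu_i\ge0$ and $2\,\gamma\cdot c=Nq-\sum\mu_i>0$. Hence $r$ is not contained in a fiber, which gives $a\ge1$ and $m_i\ge0$ for all $i$. By Lemma \ref{lem:roots}, we obtain $r=\gamma$. Therefore $\gamma$ is a $(-2)$-curve for $N=11,12$, and $\gamma$ is nef and big for $N\le10$.

Let $N\le10$, and suppose that $|\gamma|$ has a base point. Write $\gamma=gD'+r$ as in (K2). Since $\gamma\cdot D'=1$, we have $D'\ne f$ and so $a(D')\ge1$. By \eqref{eq:genus}, $g\ge q=a(\gamma)$. Hence $a(r)=0$, that is, $r$ is $c$ or some $e_i$. Comparing the coefficients of $c$, we find that $-1$ is congruent to $0$ or $1$ modulo $g$. This is impossible since $g\ge3$. Thus $|\gamma|$ is base point free, and we apply Bertini's theorem.
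\end{proof}

We put $C:=\nu(\widetilde C)\subset S\subset V$. Its multiplicity at $p_i$ is $\widetilde C\cdot e_i=\mu_i$, and it is smooth elsewhere. Its degree is $\eta\cdot\gamma=(sq-N)/2$. So $C$ is as described in Theorem \ref{thm:W}. Since $qL-\gamma\equiv c$ modulo $e_1,\dots,e_4$, we have
\begin{equation}\label{eq:residual}
-K_V|_S-C\sim\overline c.
\end{equation}

\section{\textbf{The fibration over $\mP(1,1,2)$--Proof of Theorem \ref{thm:W}--}}

\subsection{Description of $\sigma$}\label{subsec:sigma}

By Proposition \ref{prop:V} and Subsection \ref{subsec:C}, the triple $C\subset S\subset V$ satisfies the assumptions of Proposition \ref{prop:extraction}. Let $\sigma\colon W\to V$ be the morphism given there, and let $E$ be its exceptional divisor. We identify $S$ with its strict transform, which is a member of $|-K_W|$.

The variety $W$ is $\mQ$-factorial and terminal. It has $\frac12(1,1,1)$-singularities at $p_1,\dots,p_4$; for $p_1$ in Type Odd, this holds because $p_1\notin C$. It is smooth at the other points of $S$, and it is Gorenstein outside $S$. Since $K_W=-qH+E$, we have
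\[
\Cl W=\mZ H\oplus\mZ E=\mZ H\oplus\mZ K_W.
\]
By \eqref{eq:residual}, we also have
\begin{equation}\label{eq:numbers}
-K_W|_S\sim\overline c,\qquad K_W^2H=\tfrac N2,\qquad -K_WH^2=\tfrac s2,\qquad H^3=1+\tfrac\ve2.
\end{equation}

\subsection{Description of $\varphi$}

\begin{lem}\label{lem:sections}
There exist $s_0,s_1\in H^0(-K_W)$ and $y\in H^0(-2K_W)$ such that $s_0$ defines $S$, the restriction $s_1|_S$ defines $\overline c$, and $y|_S$ defines a smooth member of $|f|$. These three sections have no common zero.
\end{lem}

\begin{proof}
For every $k$, we have the exact sequence
\[
0\to\sO_W((k-1)S)\to\sO_W(kS)\to\sO_S(k\overline c)\to0.
\]
At $p_i$, exactness is seen by taking invariants on the smooth local double cover. Since $W$ is rational and has rational singularities, $H^i(\sO_W)=0$ for $i>0$. Since $c\cdot e_i=1$, we have $R\nu_*\sO_T(c)=\sO_S(\overline c)$, and hence $H^1(\sO_S(\overline c))=H^1(\sO_T(c))=0$.

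The sequence for $k=1$ now gives $s_1$, and shows that $H^1(\sO_W(S))=0$. By the sequence for $k=2$, every section of $\sO_S(2\overline c)$ extends to $W$. As $\nu^*(2\overline c)=f$, this gives $y$. The last assertion holds because a smooth member of $|f|$ is disjoint from $2c+\sum e_i$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:W}}]
It remains to study the morphism
\[
\varphi:=(s_0:s_1:y)\colon W\to\mP(1,1,2).
\]
Its restriction to $S$ is the fibration given by $|f|$ over the line $\{s_0=0\}$. A smooth member of $|f|$ is a scheme-theoretic fiber of $\varphi$ which lies in the smooth locus of $W$. Hence $\varphi$ is smooth along it. It follows that $\varphi$ is surjective, and that a general fiber is a smooth curve of genus one and of $H$-degree $\eta\cdot f=N$.

Suppose that $\varphi$ maps a prime divisor $D$ to a point. Then $D$ has degree zero on a general fiber, so $D\sim kK_W$ with $k\ne0$. Since $-2K_W$ is the pull-back of $\sO(2)$, we obtain $0=DK_WH=kK_W^2H$. This contradicts \eqref{eq:numbers}. Therefore all fibers are $1$-dimensional.
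\end{proof}

\section{\textbf{Calabi--Yau $3$-folds--Proof of Theorem \ref{thm:CY}--}}

\subsection{The double cover}\label{subsec:cover}

For $t\in\mC$, we define the double cover
\[
X_t:=\operatorname{Spec}_W\bigl(\sO_W\oplus\sO_W(K_W)\bigr)\to W\qquad\text{by}\qquad z^2=y+ts_0^2.
\]
The base locus of the pencil $B_t:=\{y+ts_0^2=0\}$ is the smooth curve $S\cap\{y=0\}$, and every $B_t$ is smooth along it. Hence, for general $t$, the surface $B_t$ is smooth and contains no singular point of $W$. We assume that $t$ is general, and write $X=X_t$.

Near $p_i$, the cover is $\mC^3\to\mC^3/\pm1$. Over the other singular points of $W$ it is \'etale. Thus $X$ is an irreducible projective $3$-fold whose singularities are Gorenstein and terminal, hence isolated rational hypersurface singularities. By the ramification formula, $K_X\sim0$. By Serre duality on $W$, we have
\[
H^i(\sO_X)=H^i(\sO_W)\oplus H^i(K_W)=0\qquad(i=1,2).
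\]
Let $h$ be the pull-back of $-K_W$. Both $h$ and $H$ are Cartier on $X$, since $K_W$ and $H$ are Cartier on $W$ outside the points $p_i$. The sections $s_0,s_1,z$ of $h$ define a morphism
\[
\pi_X:=(s_0:s_1:z)\colon X\to\mP^2
\]
lying over $\varphi$. Its fibers are $1$-dimensional, so it is flat because $X$ is Cohen--Macaulay. By \eqref{eq:numbers}, the intersection numbers of $h$ and $H$ are those in Theorem \ref{thm:CY}.

Put $\Sigma:=\{s_0=0\}\subset X$. This is the double cover $z^2=y$ of $S$, so it does not depend on $t$.

\begin{lem}\label{lem:fibers}
The following hold:
\begin{enumerate}[$(1)$]
\item $\Sigma$ is smooth, and all fibers of $\pi_X$ over the line $\{s_0=0\}$ are reduced and irreducible.
\item $\pi_X$ is a generic genus one fibration.
\item $\Sigma$ and the inverse image of a general line are simply connected surfaces.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The cover $\Sigma\to S$ is branched along a smooth curve and at the four points $p_i$, where it is $\mC^2\to\mC^2/\pm1$. Hence $\Sigma$ is smooth. The fiber over $(0:1:\lambda)$ is isomorphic to the member $\{y=\lambda^2s_1^2\}$ of $|f|$, which is reduced and irreducible by Lemma \ref{lem:K3} (1). The fiber over $(0:0:1)$ is the double cover of $\overline c\simeq\mP^1$ branched at $p_1,\dots,p_4$, which is a smooth curve of genus one.

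(2) For a flat projective morphism, the set of points with geometrically integral fiber is open. By (1), its complement is disjoint from a line of $\mP^2$, and so it is finite.

(3) Each of these surfaces is smooth and has a genus one fibration over $\mP^1$ with reduced and irreducible fibers. Its canonical class is the restriction of $h$, that is, one fiber. The canonical bundle formula gives $\chi(\sO)=3$. A relatively minimal elliptic surface over $\mP^1$ with $\chi(\sO)>0$ and without multiple fibers is simply connected (\cite[Ch.~II, Sec.~2]{FM}).
\end{proof}

\subsection{The class group}

Since $\Sigma$ is a smooth Cartier divisor, $X$ is smooth along it. So Weil divisor classes of $X$ can be restricted to $\Sigma$.

\begin{lem}\label{lem:injective}
The restriction map $\Cl X\to\Pic\Sigma$ is injective.
\end{lem}

\begin{proof}
Let $D$ be a class in the kernel. The inverse images of the lines near $\{s_0=0\}$ form a smooth family of surfaces in the smooth locus of $X$. Hence $D$ is numerically trivial on the inverse image of a general line. By Lemma \ref{lem:fibers} (3), it is trivial there. Thus $D$ is trivial on a general fiber of $\pi_X$, and by semicontinuity it is trivial on the generic fiber.

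It follows that $D$ is linearly equivalent to a combination of prime divisors which do not dominate $\mP^2$. By Lemma \ref{lem:fibers} (2), each such divisor is the pull-back of a plane curve. Therefore $D\sim kh$ for some $k\in\mZ$, and the restriction to $\Sigma$ shows that $k=0$.
\end{proof}

The next proof is a variant of the classical pencil argument for the Noether--Lefschetz theorem, with Lemma \ref{lem:injective} in place of a positivity assumption.

\begin{prop}\label{prop:Cl}
For very general $t$, we have $\Cl X_t=\mZ h\oplus\mZ H$. In particular, $X_t$ is factorial.
\end{prop}

\begin{proof}
We regard $t$ as an indeterminate, and let $\mathcal X$ be the resulting double cover over $K:=\mC(t)$. The data defining $W,s_0,s_1,y$ and $H$ are defined over a countable algebraically closed field $k$. If $t_0\in\mC$ is transcendental over $k$, then there is a $k$-isomorphism $\overline K\simeq\mC$ sending $t$ to $t_0$. It identifies the schemes $\mathcal X_{\overline K}$ and $X_{t_0}$, together with $h$, $H$ and $\Sigma$. So it suffices to show that $h$ and $H$ generate $\Cl\mathcal X_{\overline K}$.

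We first compute over $K$. Put $W^\circ:=W\setminus S$. Over $W^\circ$, the total space of the family $\{X_t\}$ is given by
\[
t=(z/s_0)^2-y/s_0^2,
\]
and so it is isomorphic to $W^\circ\times\mA^1$. The scheme $\mathcal X\setminus\Sigma_K$ is its generic fiber over the $t$-line. Hence $\Cl(\mathcal X\setminus\Sigma_K)$ is a quotient of $\Cl W^\circ=\mZ H$. Since $\Sigma_K$ is a prime divisor in $|h|$, the group $\Cl\mathcal X$ is generated by $h$ and $H$.

By Lemma \ref{lem:injective}, we have a Galois equivariant injection
\[
\Cl\mathcal X_{\overline K}\hookrightarrow\Pic\Sigma_{\overline K}.
\]
The surface $\Sigma$ is defined over $\mC$ and $H^1(\sO_\Sigma)=0$. Thus $\Pic\Sigma_{\overline K}=\Pic\Sigma$, and the Galois group acts trivially on both sides. Let $U$ be the smooth locus of $\mathcal X$. The invertible functions on $U_{\overline K}$ are constant, and $\Br K=0$ by Tsen's theorem. Therefore every Galois invariant class in $\Pic U_{\overline K}=\Cl\mathcal X_{\overline K}$ comes from $\Pic U=\Cl\mathcal X$.
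\end{proof}

\subsection{Smoothing}

We take $X$ as in Proposition \ref{prop:Cl}. If $X$ is smooth, we put $Y:=X$. Otherwise we use the following result of \cite[Thm.~1.3]{NS}: a projective $\mQ$-factorial $3$-fold with trivial canonical class, with $H^1(\sO)=0$, and with only isolated rational hypersurface singularities can be deformed to a smooth Calabi--Yau $3$-fold. Let $Y$ be a nearby fiber in such a smoothing of $X$ over a disc.

Since $H^1(\sO_X)=H^2(\sO_X)=0$, all line bundles of $X$ extend to the family, and we have $\Pic X=H^2(X,\mZ)$ and $\Pic Y=H^2(Y,\mZ)$. The Milnor fiber of a $3$-dimensional isolated hypersurface singularity is $2$-connected. Hence the specialization map $H^2(X,\mZ)\to H^2(Y,\mZ)$ is an isomorphism. Thus $\Pic Y=\mZ h\oplus\mZ H$, with the same intersection numbers as on $X$.

We have $H^1(\Sigma,h)=H^1(\Sigma,K_\Sigma)=0$, and so $H^1(X,h)=0$. Therefore $s_0,s_1,z$ extend to the family, and $\pi_X$ deforms to a morphism $\pi\colon Y\to\mP^2$. The conditions that all fibers be $1$-dimensional, and that all fibers over $\{s_0=0\}$ be reduced and irreducible, are open. As in Lemma \ref{lem:fibers}, it follows that $\pi$ is a generic genus one fibration, and that the inverse image $Y_\ell$ of a general line $\ell$ is simply connected.

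Let $U\subset\mP^2$ be the open set over which $\pi$ is smooth. By Zariski's theorem, the fundamental group of $\ell\cap U$ surjects onto that of $U$. Since the fibers are connected, the same is true for their inverse images. Hence the fundamental group of $Y_\ell$ surjects onto that of $Y$, and $Y$ is simply connected.

\subsection{The order in the Weil--Ch\^atelet group}

Let $P$ be the order of the generic fiber of $\pi$ in the Weil--Ch\^atelet group. It is the smallest positive degree of a Galois invariant divisor class on the geometric generic fiber, so $P$ divides $N$. Take such a class of degree $P$. The obstruction to representing it by a divisor defined over $\mC(\mP^2)$ is an element
\[
\alpha\in\ker\bigl(\Br\mC(\mP^2)\to\Br\mC(Y)\bigr).
\]

Let $Z\subset\mP^2$ be an irreducible curve. Since $\pi$ is generic, $\pi^*Z$ is a prime divisor, and $\mC(Z)$ is algebraically closed in its function field. So the residue of $\alpha$ along $Z$ vanishes, because its pull-back is the residue of $\pi^*\alpha=0$ along $\pi^*Z$. Thus $\alpha\in\Br\mP^2=0$. Hence $Y$ has a divisor of degree $P$ on the fibers, and we obtain $P=N$.

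Finally, $\pi$ has an \'etale local section at every point whose fiber is reduced. This covers all but finitely many points of $\mP^2$, and completes the proof of Theorem \ref{thm:CY}.

\begin{rem}\label{rem:Hodge}
Let $N=6,8,10$. Since $|\gamma|$ is base point free, we may choose $\widetilde C$ transversal to all $e_i$. Three distinct points of a smooth conic are not collinear, so $C$ is analytically the union of the three coordinate axes at each $p_i$. Over such a point, $W$ is the toric variety obtained by cutting the positive octant into four cones with the rays $(1,1,0)$, $(1,0,1)$, $(0,1,1)$. The central cone gives the $\frac12(1,1,1)$-singularity, and the three corner cones are smooth. Hence $X$ is smooth.

The fiber of $\sigma$ over $p_i$ consists of three copies of $\mP^1$ through one point. This gives the Euler number $e(W)=6-2g$. The ramification surface is a smooth member of $|h|$, so its Euler number is $36$. Therefore
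\[
e(X)=2(6-2g)-36-4,\qquad h^{2,1}(X)=16+2g=64-4N.
\]
\end{rem}

\section*{\textbf{Appendix}}

\renewcommand{\thethm}{A.\arabic{thm}}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\setcounter{thm}{0}
\setcounter{equation}{0}
\setcounter{subsection}{0}

\subsection{Lemma on the roots of $\Lambda$}\label{subsec:roots}

We keep the notation of Section \ref{sec:K3}.

\begin{lem}\label{lem:roots}
Let $r=(a,b;m)$ be a root with $1\le a\le q$ and $m_i\ge0$ for all $i$. If $\gamma\cdot r<0$, then $r=\gamma$.
\end{lem}

\begin{proof}
Put $Q:=(sq-N)a+Nqb$. By \eqref{eq:form}, we have
\begin{equation}\label{eq:CS}
|m|^2=sa^2+2Nab+4,\qquad 2\,\gamma\cdot r=Q-\mu\cdot m\ \ge\ Q-|\mu|\,|m|.
\end{equation}
Here $(s,q,|\mu|^2)=(8,4,36)$ in Type Even, and $(s,q,|\mu|^2)=(9,3,19)$ in Type Odd.

Assume that $b\ge0$. Then $|m|\le\sqrt{sa^2+4}+Nb/\sqrt s$. Since $|\mu|<q\sqrt s$, we obtain
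\[
2\,\gamma\cdot r\ \ge\ a\Bigl(sq-N-|\mu|\sqrt{s+4/a^2}\Bigr).
\]
In Type Odd, the bracket is at least $16-\sqrt{247}>0$. In Type Even, it is at least $20-18>0$ if $a\ge2$, and at least $20-6\sqrt{12}>-1$ if $a=1$. Since $\gamma\cdot r$ is an integer, we have $\gamma\cdot r\ge0$ in each case.

Assume that $b\le-1$. The condition $|m|^2\ge0$ leaves only the following possibilities:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|l|}
\hline
N&\multicolumn{1}{c|}{(a,\,b;\ |m|^2,\ Q)}\\
\hline
6&(1,-1;0,2),\quad(2,-1;12,28),\quad(3,-1;40,54),\quad(4,-1;84,80),\\
&(3,-2;4,30),\quad(4,-2;36,56)\\
\hline
7&(2,-1;12,19),\quad(3,-1;43,39),\quad(3,-2;1,18)\\
\hline
8&(2,-1;4,16),\quad(3,-1;28,40),\quad(4,-1;68,64),\quad(4,-2;4,32)\\
\hline
9&(2,-1;4,9),\quad(3,-1;31,27)\\
\hline
10&(3,-1;16,26),\quad(4,-1;52,48)\\
\hline
11&(3,-1;19,15)^{*}\\
\hline
12&(3,-1;4,12),\quad(4,-1;36,32)^{*}\\
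\hline
\end{array}
\]
Every entry without an asterisk satisfies $Q\ge|\mu|\,|m|$, and so $\gamma\cdot r\ge0$ by \eqref{eq:CS}.

In the two remaining cases, we have $(a,b)=(q,-1)$ and $|m|=|\mu|$. Then $m\equiv\mu\pmod2$ by \eqref{eq:parity}, and
\[
2\,\gamma\cdot r=\tfrac12|m-\mu|^2-4.
\]
Suppose that this is negative and $m\ne\mu$. Then $m$ and $\mu$ differ in exactly one coordinate, where $m_i=\mu_i\pm2$. Since $|m|=|\mu|$, this forces $m_i=-\mu_i=-1$, contrary to the assumption. Hence $r=\gamma$.
\end{proof}

\subsection{Extraction of a curve on an anticanonical surface}

For general local configurations, the extractions below appear in \cite{PR,D,T}. When $N=11$ or $12$, the curve $\widetilde C$ does not move, and we have not shown that it is transversal to the curves $e_i$. We therefore give a proof which needs no transversality.

\begin{prop}\label{prop:extraction}
Let $V$ be a projective $\mQ$-factorial terminal $3$-fold, let $S\in|-K_V|$ be a surface with only $A_1$-singularities, and let $C\subset S$ be an irreducible curve. Call $p\in C$ special if $V$, $S$ or $C$ is singular at $p$. Assume that $S$ is singular at every special point $p$, and that one of the following holds, where $\mu_p$ is the multiplicity of $C$ at $p$:
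\begin{enumerate}[$(1)$]
\item $V$ is smooth at $p$, and $\mu_p=3$.
\item $(V,p)$ is analytically isomorphic to $\{xy+z^2+w^k=0\}$ with $k\in\{2,3\}$, and $\mu_p=1$.
\end{enumerate}
Then there exists a projective birational morphism $\sigma\colon W\to V$, which is the blow-up of $C$ away from the special points and whose exceptional locus is a prime divisor $E$, such that the following hold:
\begin{enumerate}[$(a)$]
\item The strict transform $S_W\in|-K_W|$ of $S$ is mapped isomorphically onto $S$, and $E|_{S_W}=C$.
\item The point of $S_W$ over a special point is a $\frac12(1,1,1)$-singularity of $W$.
\item $W$ is $\mQ$-factorial and terminal.
\end{enumerate}
\end{prop}

\begin{proof}
By inversion of adjunction (\cite[Thm.~5.50]{KM}), the pair $(V,S)$ is plt. Since $K_V+S\sim0$, every exceptional divisor $G$ over $V$ has $a(G,V,S)\ge0$. The divisor $E$ obtained by blowing up the generic point of $C$ has $a(E,V,S)=0$, and its center does not contain the only non-klt center $S$. For such a divisor, \cite[Cor.~1.4.3]{BCHM} gives a projective birational morphism $\sigma\colon W\to V$ with $W$ $\mQ$-factorial, whose only exceptional divisor is $E$.

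As $V$ is $\mQ$-factorial, the exceptional locus is $E$, and $-E$ is $\sigma$-ample. Hence the fibers of $\sigma$ have dimension at most one, and $\sigma$ is the blow-up of $C$ away from the special points. We have
\[
S_W=\sigma^*S-E,\qquad K_W+S_W=\sigma^*(K_V+S)\sim0.
\]
So $(W,S_W)$ is plt and $S_W$ is normal. Since $K_W+S_W$ is Cartier, the different on $S_W$ is zero, and $W$ is smooth at the generic point of each curve of $S_W$. Thus $S_W\to S$ is crepant. Over a special point $p$, it is either an isomorphism or the minimal resolution. We denote by $e$ the exceptional curve of the minimal resolution over $p$, and by $\widetilde C$ the strict transform of $C$ on it, so that $\widetilde C\cdot e=\mu_p$.

We shall use the following observation. Let $v\in S_W$, and let $r$ be the index of $K_W$ at $v$. On the index one cover, the inverse image $S^\sharp$ of $S_W$ is a normal Cartier divisor, and $S^\sharp\to S_W$ is a connected cover of degree $r$ which is \'etale in codimension one. If $S_W$ is smooth at $v$, then $r=1$, and so $W$ is smooth at $v$. If $v$ is an $A_1$-singularity of $S_W$ and $r\ne1$, then $r=2$ and $S^\sharp$ is smooth. In this case the index one cover is smooth. The covering involution acts by $-1$ on the tangent space of $S^\sharp$, and also on the equation of $S^\sharp$ because $S_W$ is not Cartier. Hence $v$ is a $\frac12(1,1,1)$-singularity.

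\vspace{3pt}
\noindent$(a)$ Suppose that $S_W\to S$ is the minimal resolution over $p$. We work over an affine neighborhood of $p$ on which $S$ is principal. By the observation, $\sO_W(S_W)\simeq\sO_W(-E)$ is invertible. Its restriction to $S_W$ has positive degree on $e$, and so it is globally generated. Since $R^1\sigma_*\sO_W=0$, the sections of this restriction extend to $W$. Therefore $\sO_W(-E)$ is globally generated.

The fiber over $p$ is a curve, so two general sections $g_1,g_2$ generate $\sO_W(-E)$ along it. These sections are functions on $V$. Near $p$, the scheme $\{g_1=g_2=0\}$ has support $C$ and is generically reduced. Since $V$ is Cohen--Macaulay, this scheme is equal to $C$.

In case (2), this is impossible because $C$ is smooth and $V$ is singular at $p$. In case (1), suppose that some $g_i$ has order one at $p$. Its divisor on the minimal resolution of $S$ is $e+D$, where $D\ge\widetilde C$ does not contain $e$. Then $3=\widetilde C\cdot e\le D\cdot e=2$, which is absurd. So both $g_i$ have order at least two, and $\mu_p\ge4$. This is again a contradiction. Hence $S_W\simeq S$, and the equality $E|_{S_W}=C$ can be checked at the generic point of $C$.

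\vspace{3pt}
\noindent$(b)$ Let $v\in S_W$ be the point over $p$. Since $\mu_p$ is odd, $C$ is not Cartier on $S$ at $p$. Hence $E$ is not Cartier at $v$, and neither is $K_W=\sigma^*K_V+E$. Now we apply the observation.

\vspace{3pt}
\noindent$(c)$ Suppose that an exceptional divisor $G$ over $W$ has $a(G,W)\le0$. Then its center on $V$ is a special point $p$, and $a(G,V,S)=a(G,W,S_W)=0$.

Let $V_0\to V$ be the blow-up of $p$, with exceptional divisor $F_0$, and let $S_0$ be the strict transform of $S$. Over a neighborhood of $p$, both $V_0$ and $S_0$ are smooth, and $K_{V_0}+S_0$ is the pull-back of $K_V+S$. The divisor $F_0$ is irreducible, and
\[
F_0|_{S_0}=e,\qquad a(F_0,V)=(\mu_p+1)/2.
\]
Inductively, let $V_{j+1}\to V_j$ be the blow-up of $e\subset S_j$, with exceptional divisor $F_{j+1}$ and strict transform $S_{j+1}\simeq S_j$. An exceptional divisor of discrepancy zero over the smooth pair $(V_j,S_j)$ has as its center a curve of $S_j$. So, as long as $G$ is exceptional over $V_j$, its center is $e$, and $a(G,V_{j+1})\le a(G,V_j)-1$. It follows that $G=F_j$ for some $j$. We have $F_j|_{S_j}=e$ and $a(F_j,V)\ge(\mu_p+1)/2$.

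Choose $d>0$ such that $-dE$ is Cartier and relatively generated, and a function $\psi$ near $p$ which generates $\sO_W(-dE)$ at $v$. By $(a)$, the divisor of $\psi|_S$ near $p$ is $dC$. Hence $\psi|_{S_j}$ vanishes along $e$ to order $d\mu_p/2$, and
\[
d\,\ord_{F_j}(E)\ \le\ \ord_{F_j}(\psi)\ \le\ d\mu_p/2.
\]
Therefore $a(G,W)=a(F_j,V)-\ord_{F_j}(E)\ge\frac12$, a contradiction.
\end{proof}

\end{document}
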